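\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,longtable,hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\Ra}{\mathcal R}
\newcommand{\indic}[1]{\mathbf 1_{\{#1\}}}
\allowdisplaybreaks

\begin{document}

\title{The range of a stable snake of given mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the probability that the Brownian snake on a stable L\'evy tree of given mass stays in a domain of $\R^d$. For every bounded domain we deduce an asymptotic equivalent as the mass grows, with explicit constants in dimension one. We also show that the confined snake condenses around a single hub.
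\end{abstract}

\section{Introduction}

This paper is about the range of Brownian motion indexed by a stable L\'evy tree of index $\alpha\in(1,2)$. This process, the stable snake, belongs to the family of L\'evy snakes of Duquesne and Le Gall \cite{DLG02}. Its version with fixed total mass is the scaling limit of discrete snakes on size-conditioned stable trees \cite{Mar}, and it is used to build the stable sphere \cite{ACM2}.

Our starting point is the work of Archer, Carrance and M\'enard \cite{ACM}. They characterised the joint law of the range and the mass in dimension one by a differential equation for a Laplace transform, extending the result of Delmas \cite{Del} for $\alpha=2$. When $\alpha=2$ the equation is solved by hyperbolic or elliptic functions \cite{Del,BDG}, and the law of the maximum at fixed mass is known \cite{BM}. No such solution is available for $\alpha<2$, and the information obtained in \cite{ACM} at fixed mass concerns moments. Here we extend their characterisation to all values of the Laplace variable and invert the transform.

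Let $\N_x$ be the excursion measure of the snake started from $x\in\R^d$, with branching mechanism $\lambda^\alpha$. We write $\sigma$ for its lifetime, which is the mass of the tree, $(Z_t)_{0\le t\le\sigma}$ for its successive positions and $\Ra=\{Z_t:0\le t\le \sigma\}$ for its range. The law of the snake given $\sigma=s$ is $\N^{(s)}_x$. We set
\[
c_\alpha=\alpha\Gamma(1-1/\alpha),\qquad \gamma=\frac{\alpha-1}{2\alpha}.
\]
For a domain (a connected open set) $D\subset\R^d$, $x\in D$ and $\lambda\ge0$, let
\begin{equation}\label{eq:v}
v_\lambda(x)=\N_x\left[1-\indic{\Ra\subset D}\,e^{-\lambda\sigma}\right].
\end{equation}
When $D$ is an interval, \cite[Theorem 1.1]{ACM} states that $\frac12v_\lambda''=v_\lambda^\alpha-\lambda$, with blow-up at each finite endpoint.\footnote{The two boundary values are interchanged in the display of that theorem; compare \cite[Corollary 3.2]{ACM}.} Equations of this type with $\lambda\ge0$ are also classical for superprocesses in higher dimension \cite{Isc,Dyn}.

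Let $\HH$ be the open upper half-plane. Powers of $z\in\Hb$ are always taken with $\arg z\in[0,\pi]$. Our first result is the inversion formula.

\begin{theorem}\label{thm:inv}
Let $D\subset\R^d$ be any domain and $x\in D$. The function $\lambda\mapsto v_\lambda(x)$ extends holomorphically to $\C\setminus(-\infty,0]$ and maps $\HH$ into itself. The limit $v_{-t}(x)=\lim_{\eta\downarrow0}v_{-t+i\eta}(x)$ exists for almost every $t>0$, and for every $s>0$,
\begin{equation}\label{eq:inv}
\N_x^{(s)}(\Ra\subset D)=\frac{c_\alpha}{\pi}\,s^{1+1/\alpha}\int_0^\infty e^{-st}\,\Im v_{-t}(x)\,dt .
\end{equation}
In particular, the measure $\N_x(\sigma\in ds,\,\Ra\subset D)$ has a completely monotone density.
\end{theorem}

For bounded domains the integrand in \eqref{eq:inv} is again characterised by the differential equation, provided that we look for solutions with values in $\Hb$. Let $T(x)$ be the mean exit time from $D$ of Brownian motion started at $x$.

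\begin{theorem}\label{thm:pde}
Let $D\subset\R^d$ be a bounded domain.
\begin{enumerate}[(i)]
\item The function $v_\lambda(x)$ extends continuously to $\Hb\times D$. For every $\lambda\in\Hb$, $v_\lambda$ is the unique solution $v\in C^2(D;\Hb)$ of
\begin{equation}\label{eq:pde}
\tfrac12\Delta v=v^\alpha-\lambda\quad\text{in }D,\qquad \sup_D\frac{|v-v_0|}{T}<\infty .
\end{equation}
If $D=(a,b)$, the second condition can be replaced by $|v(x)|\to\infty$ as $x\to a$ and as $x\to b$.
\item There is $\mu_D\in(0,\infty)$ with the following properties. For real $\lambda\ge-\mu_D$, the function $v_\lambda$ is nonnegative and \eqref{eq:v} holds; moreover $\inf_Dv_\lambda=0$ if and only if $\lambda=-\mu_D$. For $\lambda<-\mu_D$, we have $\Im v_\lambda>0$ on $D$ and the right-hand side of \eqref{eq:v} is $-\infty$.
\end{enumerate}
\end{theorem}

Taking $D=(a,b)$, these two theorems give the joint distribution function of $L=\min\Ra$ and $R=\max\Ra$ under $\N_0^{(1)}$.

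\bigskip

We next let the mass tend to infinity. By scaling, this is the same as shrinking the domain under $\N^{(1)}_0$. Put $u=v_{-\mu_D}$. Let $G$ be the Dirichlet Green function of $-\frac12\Delta+\alpha u^{\alpha-1}$ in $D$, and let $h(x)=\int_DG(x,y)\,dy$.

\begin{theorem}\label{thm:asy}
For every bounded domain $D\subset\R^d$ and every $x\in D$, as $s\to\infty$,
\[
\N_x^{(s)}(\Ra\subset D)=\left(1+O\Big(\frac{(\log s)^\alpha}{s^{\alpha-1}}\Big)\right)\frac{c_\alpha}{\Gamma(-\alpha)}\,s^{\frac1\alpha-\alpha}e^{-\mu_Ds}\int_DG(x,y)\,h(y)^\alpha e^{-su(y)/h(y)}\,dy .
\]
\end{theorem}

Nothing is assumed about the boundary of $D$ or about the set where $u$ vanishes. In dimension one all the constants can be computed. With $B$ the Beta function, set
\begin{gather*}
\mu_*=(\alpha+1)^{\frac1{\alpha-1}}\left(\frac1{2\alpha}B\Big(\frac1{2\alpha},\frac{\alpha-1}{2\alpha}\Big)\right)^{\frac{2\alpha}{\alpha-1}},\qquad
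h_*=\frac{\alpha(\alpha-1)\sin(\pi/\alpha)}{\pi(\alpha+1)},\\
K=\frac{\alpha^2\,\Gamma(1-1/\alpha)}{(\alpha-1)\Gamma(-\alpha)}\sqrt{\frac\pi{\mu_*}}\;h_*^{\alpha+3/2}.
\end{gather*}

\begin{theorem}\label{thm:1d}
Let $d=1$. Then $\mu_{(-1,1)}=\mu_*$ and, as $\epsilon\downarrow0$,
\begin{align*}
\N_0^{(1)}\big(\Ra\subset(-\epsilon,\epsilon)\big)&\sim K\,\epsilon^{2\alpha+2+\frac\alpha{\alpha-1}}\exp\big(-\mu_*\epsilon^{-\frac{2\alpha}{\alpha-1}}\big),\\
\N_0^{(1)}\big(R-L\le2\epsilon\big)&\sim \mu_*K\,\epsilon^{2\alpha+2-\frac\alpha{\alpha-1}}\exp\big(-\mu_*\epsilon^{-\frac{2\alpha}{\alpha-1}}\big).
\end{align*}
\end{theorem}

For the tree without spatial displacements, the tails at zero of the height and of the diameter were found by Duquesne and Wang \cite{DW}.

\bigskip

Finally, we describe how the snake achieves confinement. The factor $1/\Gamma(-\alpha)$ above, which vanishes at $\alpha=2$, is the constant in the stable L\'evy measure, and it comes from one large jump. Recall that the branch points of the tree, called \textbf{hubs}, correspond to the jumps of the L\'evy excursion that codes it. The \textbf{size} of a hub is the size of the jump.

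\begin{theorem}\label{thm:cond}
Let $D$ be a bounded domain, $x\in D$ and $\beta\in(1/\alpha,1)$. Under $\N_x^{(s)}(\,\cdot\mid\Ra\subset D)$, with probability tending to one as $s\to\infty$, there is a unique hub whose removal leaves only components of mass at most $s^\beta$, and its size $J$ and spatial position $Y$ satisfy $|Jh(Y)-s|\le s^\beta$. The total variation distance between the law of $Y$ and the probability measure proportional to $G(x,y)h(y)^\alpha e^{-su(y)/h(y)}dy$ tends to zero.
\end{theorem}

Without confinement the largest hub has size of order $s^{1/\alpha}$. Theorem~\ref{thm:cond} is a spatial counterpart of condensation in nongeneric trees \cite{JS}.

The method has several antecedents. The first step in the proof of Proposition~\ref{prop:cbf} is a special case of a lemma of Ando \cite{Ando} on operator monotone functions. Stability of complete Bernstein functions under composition is used in \cite{SBM} for the fixed-time one-point law of super-Brownian motion. Selecting a solution by asking it to lie in the upper half-plane is familiar from quadratic vector equations in random matrix theory \cite{AEK}.

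\section{Prerequisites}

Throughout, $c$ and $C$ are positive constants whose values may change. We write $\xi$ for Brownian motion in $\R^d$, $\Pi_x$ for its law and $(P_t)$ for its semigroup. Given $D$, we fix smooth bounded domains $D_n\uparrow D$ with $\overline{D_n}\subset D_{n+1}$. The exit times of $\xi$ from $D$ and $D_n$ are $\tau$ and $\tau_n$.

\subsection{Stable snakes}

We refer to \cite[Chapter 4]{DLG02} and \cite[Section 2]{ACM} for the construction. The tree is coded by an excursion $X$ of the spectrally positive stable process with L\'evy measure $dr/(\Gamma(-\alpha)r^{1+\alpha})$, and $Z$ is continuous with $Z_0=Z_\sigma=x$. We have
\[
\N_x=\int_0^\infty\frac{ds}{c_\alpha s^{1+1/\alpha}}\,\N_x^{(s)},\qquad \N_x[1-e^{-\lambda\sigma}]=\lambda^{1/\alpha}.
\]
A snake with law $\N^{(s)}_x$ is obtained from one with law $\N_x^{(1)}$ by multiplying masses by $s$, hub sizes by $s^{1/\alpha}$ and displacements by $s^\gamma$. We call this the \textbf{scaling coupling}. We shall use three standard formulas.

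First, let $V$ be bounded and uniformly continuous with $\inf V>0$. The bounded function $v^V(x)=\N_x[1-\exp(-\int_0^\sigma V(Z_t)dt)]$ satisfies
\begin{equation}\label{eq:mild}
v^V=P_tv^V+\int_0^tP_r\big(V-(v^V)^\alpha\big)\,dr,\qquad t>0 .
\end{equation}
This is the occupation time equation of \cite{Isc}. Its Feynman--Kac form
\[
v^V(x)=\Pi_x\int_0^\infty V(\xi_t)\exp\Big(-\int_0^tv^V(\xi_r)^{\alpha-1}dr\Big)dt
\]
follows from the Markov property and the many-to-one formula, as in the proof of \cite[Lemma 3.1]{ACM}.

Second, under $\N_x\int_0^\sigma dt$ the height of the point coded by $t$ is distributed according to Lebesgue measure and its ancestral path is a Brownian motion $\xi$. The snakes grafted on this path form a Poisson process of intensity $dU_r\,\N_{\xi_r}$, where $U$ is an independent subordinator with exponent $\alpha\lambda^{\alpha-1}$. See \cite[Theorem 4.5]{DLG05} and \cite[Proposition 2.4]{ACM}; the dimension plays no role. Hence, for any real $\lambda$ such that \eqref{eq:v} defines a nonnegative function $v_\lambda$, and for $f\ge0$,
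\begin{equation}\label{eq:spine}
\N_x\Big[\indic{\Ra\subset D}e^{-\lambda\sigma}\int_0^\sigma f(Z_t)dt\Big]=\Pi_x\int_0^\tau f(\xi_t)\exp\Big(-\alpha\int_0^tv_\lambda(\xi_r)^{\alpha-1}dr\Big)dt .
\end{equation}

Third, let $D$ be bounded and let $\mathcal Z^D$ be the exit measure, which vanishes on $\{\Ra\subset D\}$. By \cite[Theorem 4.3.3]{DLG02}, for $m>0$ the function $f(x)=\N_x[1-e^{-m\langle\mathcal Z^D,1\rangle}]$ solves $f(x)+\Pi_x\int_0^\tau f(\xi_t)^\alpha dt=m$. Thus $v_0\ge f\ge m-m^\alpha T$. Optimising over $m$ gives the first of the following bounds, and the second comes from \eqref{eq:spine} and $1-e^{-\lambda\sigma}\le\lambda\sigma$:
\begin{equation}\label{eq:basic}
v_0\ge c\,T^{-1/(\alpha-1)},\qquad v_0\le v_\lambda\le v_0+\lambda T\quad(\lambda\ge0).
\end{equation}

The next lemma will allow us to pass from almost every $s$ to every $s$.

\begin{lemma}\label{lem:cont}
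For $x\in D$, the function $s\mapsto\N_x^{(s)}(\Ra\subset D)$ is continuous. In the scaling coupling, $\indic{\Ra\subset D}$ is continuous in probability as a function of $s$.
\end{lemma}

\begin{proof}
Let $q_y$ be the density of the hitting time of $0$ by the stable process started at $y>0$. By the Markov property, for $t<s$ the law of $(X_r,Z_r)_{r\le t}$ under $\N_x^{(s)}$ has density $c_\alpha s^{1+1/\alpha}q_{X_t}(s-t)$ with respect to its law under $\N_x(\,\cdot\,;\sigma>t)$. Scheff\'e's lemma shows that $\N_x^{(s)}(Z([0,t])\subset D)$ is continuous in $s>t$. It differs from $\N_x^{(s)}(\Ra\subset D)$ by at most
\[
\N_0^{(1)}\Big(s^\gamma\sup_{t/s\le r\le1}|Z_r|\ge\operatorname{dist}(x,D^c)\Big),
\]
which tends to $0$ as $t/s\to1$, locally uniformly in $s$. This gives the first claim. The second follows because in the coupling the indicator is lower semicontinuous in $s$ and has a continuous expectation.
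\end{proof}

\subsection{Elliptic equations}

A nonnegative solution of $\frac12\Delta v=v^\alpha-\lambda$ in a ball $B(x,r)$, with $\lambda\ge0$, satisfies the Keller--Osserman bound $v(x)\le\lambda^{1/\alpha}+Cr^{-2/(\alpha-1)}$. By interior estimates, locally bounded weak solutions with values in $\Hb$ are $C^2$, and a locally bounded family of solutions with bounded parameters is precompact in $C^2_{\rm loc}$.

Let $D$ be bounded. Then $\frac12\Delta T=-1$ and $\Pi_x[T(\xi_{\tau_n})]=\Pi_x[\tau-\tau_n]\to0$. We write $w=O(T)$ if $|w|\le CT$ on $D$. Stopping at $\tau_n$ shows that a nonnegative subharmonic function which is $O(T)$ vanishes. It also gives the Feynman--Kac formula
\begin{equation}\label{eq:FK}
w(x)=\Pi_x\int_0^\tau f(\xi_t)\,e^{-\int_0^tq(\xi_r)dr}dt
\end{equation}
whenever $q\ge0$ is continuous, $w\in C^2(D)$ is $O(T)$, and $f=-\frac12\Delta w+qw$ is bounded.

\subsection{Complete Bernstein functions}

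The following facts can be found in \cite[Chapters 6 and 7]{SSV}. A function $f:(0,\infty)\to[0,\infty)$ is a \textbf{complete Bernstein function} if it extends holomorphically to $\C\setminus(-\infty,0]$ with $\Im f\ge0$ on $\HH$. Equivalently, for some $a,b\ge0$ and some measure $\nu$ on $(0,\infty)$,
\begin{equation}\label{eq:cbf}
f(\lambda)=a+b\lambda+\int\frac{\lambda\,\nu(dt)}{t(t+\lambda)}=a+b\lambda+\int_0^\infty(1-e^{-\lambda s})\Big(\int e^{-st}\nu(dt)\Big)ds .
\end{equation}
The measure $\nu$ is the vague limit of $\pi^{-1}\Im f(-t+i\eta)\,dt$ as $\eta\downarrow0$. By \eqref{eq:cbf}, $|f(\lambda)|\le C_\lambda f(1)$, where $C_\lambda$ is locally bounded on $\C\setminus(-\infty,0]$ and independent of $f$. The class is closed under composition, positive mixtures with finite values, finite pointwise limits, and $f\mapsto\lambda/f(\lambda)$ for $f\ne0$. If $f$ is unbounded, the subordinator with exponent $f$ has a completely monotone potential density.

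\section{Range and lifetime}

In this section we prove Theorems~\ref{thm:inv} and~\ref{thm:pde}. The holomorphic extension is obtained by approximating the Laplacian with a bounded operator.

\begin{proposition}\label{prop:cbf}
For every domain $D$ and $x\in D$, $\lambda\mapsto v_\lambda(x)$ is a complete Bernstein function. For $\lambda\in\HH\cup[0,\infty)$ we have $\frac12\Delta v_\lambda=v_\lambda^\alpha-\lambda$ in $D$, and $v_\lambda-v_0=O(T)$ if $D$ is bounded.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $q>0$, let $\Phi_q$ be the inverse of $z\mapsto z^\alpha+qz$ on $(0,\infty)$. The map $z\mapsto\lambda/(q+z^{\alpha-1})$ has fixed point $\Phi_q(\lambda)$ and is a contraction of ratio $\alpha-1$ in the variable $\log z$. Its iterates started from $z=1$ are complete Bernstein functions of $\lambda$. Hence so is $\Phi_q$.

\textbf{Step 2.} Let $V\ge0$ be bounded and uniformly continuous. Define functions of $(\lambda,x)\in(0,\infty)\times\R^d$ by
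\[
f_0=0,\qquad f_{n+1}=\Phi_q(\lambda+V+qP_{1/q}f_n).
\]
They increase with $n$, are at most $(\lambda+\|V\|_\infty)^{1/\alpha}$, and are complete Bernstein functions of $\lambda$. Their limit $f$ therefore is one too, and it solves $f^\alpha+qf=\lambda+V+qP_{1/q}f$.

Fix $\lambda>0$ and let $v=v^{\lambda+V}$. By \eqref{eq:mild}, $v$ is a uniform limit of the functions $P_tv$, so it is uniformly continuous. Using \eqref{eq:mild} again with $t=1/q$, we get $v^\alpha+qv=\lambda+V+qP_{1/q}v+e_q$, where $\|e_q\|_\infty\to0$ as $q\to\infty$. Since $f^\alpha-v^\alpha$ has the sign of $f-v$ and modulus at least $|f-v|^\alpha$,
\[
|f-v|^\alpha+q|f-v|\le q\|f-v\|_\infty+\|e_q\|_\infty .
\]
Taking the supremum gives $\|f-v\|_\infty^\alpha\le\|e_q\|_\infty$. Letting $q\to\infty$, we see that $\lambda\mapsto v^{\lambda+V}(x)$ is a complete Bernstein function.

\textbf{Step 3.} Take $V=m\,(1\wedge\operatorname{dist}(\cdot,D_n))$. In $D_n$ the function $v^{\lambda+V}$ solves $\frac12\Delta v=v^\alpha-\lambda$, so it obeys the Keller--Osserman bound. As $m\to\infty$ it increases to $\N_x[1-\indic{\Ra\subset\overline{D_n}}e^{-\lambda\sigma}]$. Since $\Ra$ is compact, this decreases to $v_\lambda(x)$ as $n\to\infty$. We obtain the first assertion, and the equation for $\lambda>0$ and then for $\lambda=0$.

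As $\lambda\mapsto v_\lambda(x)$ is not constant, it maps $\HH$ into $\HH$ and $\C\setminus(-\infty,0]$ into itself. The extension is locally bounded in $(\lambda,x)$, and it is continuous in $x$ by Vitali's theorem. The weak form of the equation thus extends to $\lambda\in\HH$ by analytic continuation. Finally $v_\lambda(x)-v_0(x)$ is also a complete Bernstein function, so \eqref{eq:basic} gives $|v_\lambda-v_0|\le C_\lambda(v_1-v_0)\le C_\lambda T$ for bounded $D$.
\end{proof}

The constant $C_\lambda$ explodes near the negative axis, and the usual maximum principle for the modulus is not available there, since $\Re v^{\alpha-1}$ can be negative. We replace the modulus by a convex function adapted to the half-plane.

\begin{lemma}\label{lem:apriori}
Let $D$ be bounded. Suppose that $v$ solves \eqref{eq:pde} with parameter $\lambda\in\Hb$, and that $\tilde v\ge0$ solves it with a real parameter $\tilde\lambda$. Then
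\[
|v-\tilde v|\le C\min\big(|\lambda-\tilde\lambda|\,T,\ |\lambda-\tilde\lambda|^{1/\alpha}\big),
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Put $k=(\alpha-1)/2<1/2$ and, for $0\le\theta\le\pi$,
\[
F(re^{i\theta})=rf(\theta),\qquad f(\theta)=(\cos k\theta)^{-1/k}.
\]
Then $|z|\le F(z)\le C|z|$, and $F$ is smooth up to the boundary on $\Hb\setminus\{0\}$. Its Hessian has eigenvalues $0$ and $(f+f'')/r>0$. Since $f'=f\tan k\theta$, its gradient, seen as a complex number, is
\[
\nabla F=\frac{f(\theta)}{\cos k\theta}\,e^{i(1+k)\theta}.
\]
The function $w=v-\tilde v$ takes values in $\Hb$ and satisfies
\[
\tfrac12\Delta w=Qw-(\lambda-\tilde\lambda),\qquad Q=\alpha\int_0^1(\tilde v+tw)^{\alpha-1}dt .
\]
At a point where $w=re^{i\theta}\ne0$, the integrand has argument in $[0,2k\theta]$, because $\tilde v\ge0$. Therefore
\[
\langle\nabla F(w),Qw\rangle=\frac{rf(\theta)}{\cos k\theta}\Re(e^{-ik\theta}Q)\ge\alpha r\int_0^1|\tilde v+tw|^{\alpha-1}dt\ge cr^\alpha ,
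\]
where the last step uses $|\tilde v+tw|\ge r|t-\tilde v/r|$. With $\ell=|\lambda-\tilde\lambda|$, it follows that
\[
\tfrac12\Delta F(w)\ge cF(w)^\alpha-C\ell\qquad\text{on }\{w\ne0\}.
\]
The continuous functions $(F(w)-C\ell T)_+$ and $(F(w)-(C\ell/c)^{1/\alpha})_+$ are subharmonic where they are positive, hence on $D$. They are $O(T)$, so they vanish.
\end{proof}

\begin{lemma}\label{lem:unique}
For bounded $D$ and $\lambda\in\Hb$, problem \eqref{eq:pde} has at most one solution in $C^2(D;\Hb)$.
\end{lemma}

\begin{proof}
The difference $w=v-\tilde v$ of two solutions is $O(T)$ and solves $\frac12\Delta w=Qw$, with $Q$ given by the same integral as above. Now the integrand has argument in $[0,2k\pi]$, so $\Re(e^{-ik\pi}Q)\ge0$. Let $\chi$ be real, Lipschitz and compactly supported in $D$. Multiplying by $\chi^2\bar w$ and integrating gives
\[
\int\chi^2|\nabla w|^2+2\int Q\chi^2|w|^2=-2\int\chi\bar w\,\nabla w\cdot\nabla\chi .
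\]
We multiply by $e^{-ik\pi}$, take real parts and apply the Cauchy--Schwarz inequality. Since $\cos k\pi>0$, we get $\int\chi^2|\nabla w|^2\le C\int T^2|\nabla\chi|^2$.

Choose $\chi=\chi_n=T_n/T$, where $T_n(x)=\Pi_x[\tau_n]$, so that $\chi_n\uparrow1$. The identity $|\nabla T_n|^2=T^2|\nabla\chi_n|^2+\nabla T\cdot\nabla(T\chi_n^2)$ and integration by parts give
\[
\frac12\int T^2|\nabla\chi_n|^2=\int T\chi_n(1-\chi_n)\longrightarrow0 .
\]
So $w$ is constant, and it is zero because $\inf T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
For bounded $D$, Proposition~\ref{prop:cbf} and Lemma~\ref{lem:apriori} give $|v_\lambda-v_0|\le C|\lambda|^{1/\alpha}$ for $\lambda\in\HH$. The constant does not depend on $D$, so the bound extends to all domains by applying it to $D_n$ and using Vitali's theorem. By Fatou's theorem the boundary values exist almost everywhere. By dominated convergence, the measure in \eqref{eq:cbf} is
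\[
\nu_x(dt)=\pi^{-1}\Im v_{-t}(x)\,dt .
\]
On the other hand, \eqref{eq:v} reads $v_\lambda(x)=v_0(x)+\int(1-e^{-\lambda s})\,\N_x(\sigma\in ds,\Ra\subset D)$. Uniqueness of the L\'evy--Khinchin representation shows that $b=0$ in \eqref{eq:cbf} and that \eqref{eq:inv} holds for almost every $s$. Both sides are continuous in $s$, by Lemma~\ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
(i) Let $\lambda_n\in\HH$ tend to $\lambda\in\Hb$. By Lemma~\ref{lem:apriori}, $|v_{\lambda_n}-v_0|\le C|\lambda_n|T$. Thus $(v_{\lambda_n})$ is precompact in $C^2_{\rm loc}$ and its limit points solve \eqref{eq:pde}. Together with Lemma~\ref{lem:unique}, this gives existence, uniqueness and continuity.

Let $D=(a,b)$, so that $T(x)=(x-a)(b-x)$. Solutions of \eqref{eq:pde} blow up at both ends by \eqref{eq:basic}. Conversely, let $v$ be an $\Hb$-valued solution of the equation with $|v|\to\infty$ at $a$. The quantity $\frac14(v')^2-\frac{v^{\alpha+1}}{\alpha+1}+\lambda v$ is constant. Hence $\zeta=v^{-(\alpha-1)/2}$ satisfies $(\zeta')^2=\kappa^2+O(|v|^{-\alpha})$ near $a$, where $\kappa=(\alpha-1)/\sqrt{\alpha+1}$. As $\zeta(a+)=0$ and $\Re\zeta>0$, we must have $\zeta'\to\kappa$. It follows that $\zeta=\kappa(x-a)(1+O((x-a)^{2\alpha/(\alpha-1)}))$, that is,
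\[
v(x)=(\kappa(x-a))^{-2/(\alpha-1)}+O\big((x-a)^2\big).
\]
This also applies to $v_0$, and similarly at $b$. Therefore $v-v_0=O(T)$.

(ii) For $t\ge0$, the function $\Im v_{-t}$ is nonnegative. Since $\sin\alpha\theta\le\alpha\sin\theta$ on $[0,\pi]$, it satisfies $\frac12\Delta\Im v_{-t}\le\alpha|v_{-t}|^{\alpha-1}\Im v_{-t}$. By the strong maximum principle it is either positive everywhere or identically zero. In the second case $\Im v_{-t}^\alpha=0$, which forces $v_{-t}\ge0$ because $\sin\pi\alpha\ne0$.

Let $\Sigma$ be the set of $t\ge0$ for which $v_{-t}$ is real. It is closed and contains $0$. Applying \eqref{eq:FK} to $v_0-v_{-t}$, with $q$ the difference quotient of $z^\alpha$, gives
\begin{equation}\label{eq:order}
0\le v_0-v_{-t}\le tT,\qquad t\in\Sigma .
\end{equation}
For any $t\ge0$, $v_0$ is a supersolution of $\frac12\Delta v=v^\alpha+t$. Suppose that $w$ is a subsolution with $0\le w\le v_0$ and $v_0-w=O(T)$. The method of sub- and supersolutions in $D_n$, followed by a passage to the limit, produces a solution between $w$ and $v_0$. By uniqueness, $t\in\Sigma$ and $v_{-t}\ge w$. We apply this twice.

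First, let $t\in\Sigma$ and $0<\theta<1$. By convexity, $\theta v_{-t}+(1-\theta)v_0$ is a subsolution for the parameter $\theta t$. So $\theta t\in\Sigma$ and $\inf v_{-\theta t}\ge(1-\theta)\inf v_0>0$. Since $\nu_x\ne0$, we conclude that $\Sigma=[0,\mu_D]$ with $\mu_D<\infty$.

Second, if $\inf v_{-\mu_D}$ were positive, then for small $\epsilon>0$ the function $v_{-\mu_D}-\epsilon T$ would be a nonnegative subsolution for the parameter $\mu_D+\epsilon$, which is impossible. So $\inf v_{-\mu_D}=0$. Since $\inf v_0>0$ by \eqref{eq:basic}, this also shows that $\mu_D>0$.

The support of $\nu_x$ is therefore $[\mu_D,\infty)$. By \eqref{eq:inv} and Tonelli's theorem, the right-hand side of \eqref{eq:v} is $-\infty$ for $\lambda<-\mu_D$. For $\lambda>-\mu_D$ it equals $v_0(x)+\int\frac{\lambda\,\nu_x(dt)}{t(t+\lambda)}$, which is $v_\lambda(x)$ by \eqref{eq:cbf} and continuity. The case $\lambda=-\mu_D$ follows by monotone convergence.
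\end{proof}

\section{Confinement probabilities}

From now on $D$ is bounded, $x\in D$ is fixed, and constants may depend on $D$ and $x$. We write $\mu=\mu_D$, $u=v_{-\mu}$, $E=\{u\le1/4\}$ and
\[
Gf(y)=\Pi_y\int_0^\tau f(\xi_t)\exp\Big(-\alpha\int_0^tu(\xi_r)^{\alpha-1}dr\Big)dt .
\]
The kernel of $G$ is symmetric, and $h=G1\le T$ is bounded. By \eqref{eq:inv}, we need to understand $\Im v_{-\mu-t}$ for small $t>0$. If $\partial D$ is irregular then $E$ need not be compact, and the following lemma makes up for this.

\begin{lemma}\label{lem:green}
\begin{enumerate}[(a)]
\item The functions $h$ and $G(x,\cdot)$ are bounded below on $E$ by a positive constant.
\item For $0<t\le1$, the set $\{u\le t\}$ has Lebesgue measure at least $ct^{d/2}$.
\item If $f\ge0$ vanishes outside $E$, then $G^{n+1}f(x)\le C^nGf(x)$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:order}, $u(\xi_{\tau_n})\to\infty$ in probability. So the hitting time $\tau'$ of $\{u\ge1\}$ is almost surely smaller than $\tau$. For $y\in E$, It\^o's formula gives $\Pi_y[u(\xi_{r\wedge\tau'})]\le u(y)+(1+\mu)r$. Set $r_*=1/(4+4\mu)$. By Markov's inequality,
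\begin{equation}\label{eq:stay}
\Pi_y\big(\tau'>r_*t,\ u(\xi_{r_*t})<t\big)\ge\tfrac12\qquad\text{if }0<t\le1\text{ and }u(y)\le t/4 .
\end{equation}
Such points $y$ exist because $\inf u=0$. The density of $\xi_{r_*t}$ is at most $Ct^{-d/2}$, so (b) follows.

Taking $t=1$ in \eqref{eq:stay} gives $h\ge\frac12r_*e^{-\alpha r_*}$ on $E$. Choose a compact set $D'\subset D$ such that $D\setminus D'$ has measure at most $\frac14(2\pi r_*)^{d/2}$. Then $\Pi_y(\tau'>r_*,\,\xi_{r_*}\in D')\ge\frac14$ for $y\in E$, so the Markov property gives $G(y,x)\ge\frac14e^{-\alpha r_*}\inf_{D'}G(\cdot,x)$. This is positive since $D$ is connected and $u$ is locally bounded, which proves (a).

Let $\mathfrak g(z)$ equal $1$, $1+\log_+(1/|z|)$ or $|z|^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$. Comparison with a large ball gives $G(y,z)\le C\mathfrak g(y-z)$ on $D^2$. Moreover
\[
\int_D\mathfrak g(x-z)\mathfrak g(z-y)\,dz\le C\mathfrak g(x-y),
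\]
because one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Thus the kernel of $G^{n+1}$ at $(x,y)$ is at most $C^{n+1}\mathfrak g(x-y)$. In the other direction, $G(x,y)\ge c\,\mathfrak g(x-y)$ for $y$ near $x$, since the potential is bounded there. By (a) this lower bound holds for all $y\in E$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:lin}
For all real $\lambda$ we have $|v_{\lambda-\mu}-u-\lambda h|\le C|\lambda|^\alpha h$ on $D$. In particular $h$ is continuous.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}, $w=v_{\lambda-\mu}-u$ satisfies $|w|\le C|\lambda|T$. It solves
\[
-\tfrac12\Delta w+\alpha u^{\alpha-1}w=\lambda-\big((u+w)^\alpha-u^\alpha-\alpha u^{\alpha-1}w\big).
\]
The function $z^{\alpha-1}$ is H\"older continuous of exponent $\alpha-1$ on $\Hb$, so the bracket has modulus at most $C|w|^\alpha\le C|\lambda|^\alpha$. It remains to apply \eqref{eq:FK}.
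\end{proof}

For real $t$, define $M(t)=|\sin\pi\alpha|\,G\big[(th-u)_+^\alpha\big](x)$. This function is nondecreasing and vanishes for $t\le0$.

\begin{proposition}\label{prop:edge}
For all sufficiently small $t>0$,
\[
(1-Ct^{\alpha-1})\,M(t-Ct^\alpha)\le\Im v_{-\mu-t}(x)\le(1+Ct^{\alpha-1})\,M(t+Ct^\alpha).
\]
\end{proposition}

\begin{proof}
Write $v_{-\mu-t}=a+ib$ and $f=|\sin\pi\alpha|\,(-a)_+^\alpha$, so that $\Im a^\alpha=-f$. Then
\[
\tfrac12\Delta b=\Im(a+ib)^\alpha=-f+\alpha\int_0^b\Re(a+iy)^{\alpha-1}dy=-f+(\alpha u^{\alpha-1}+e)\,b .
\]
Here $|e|\le Ct^{\alpha-1}$, because $|a+iy-u|\le|v_{-\mu-t}-u|\le Ct$ for $0\le y\le b$. Since $0\le b\le CtT$, formula \eqref{eq:FK} gives $b=Gf-G(eb)$. By Lemma~\ref{lem:lin},
\begin{equation}\label{eq:sandwich}
\big((t-Ct^\alpha)h-u\big)_+\le(-a)_+\le\big((t+Ct^\alpha)h-u\big)_+ .
\end{equation}
In particular $f$ vanishes outside $E$ for small $t$. Iterating the equation for $b$ and using Lemma~\ref{lem:green}(c), we obtain
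\[
|b(x)-Gf(x)|\le\sum_{n\ge1}(Ct^{\alpha-1})^nG^{n+1}f(x)\le Ct^{\alpha-1}Gf(x).
\]
We conclude by inserting \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
Let $\Lambda(s)=G[h^\alpha e^{-su/h}](x)$. Restricting the integral to $\{u\le1/s\}$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:poly}
\Lambda(s)\ge cs^{-d/2},\qquad s\ge4 .
\end{equation}
By Fubini's theorem and the identity $\Gamma(1+\alpha)\Gamma(-\alpha)=\pi/|\sin\pi\alpha|$,
\begin{equation}\label{eq:LM}
\frac1\pi\int_0^\infty e^{-st}M(t)\,dt=\frac{s^{-1-\alpha}}{\Gamma(-\alpha)}\Lambda(s).
\end{equation}
In view of \eqref{eq:inv}, we have to compare this with $\frac1\pi\int_0^\infty e^{-st}\Im v_{-\mu-t}(x)\,dt$.

Let $t_s=(d+5)(\log s)/s$. We have $\Im v_{-\mu-t}\le Ct$ and $M(t)\le Ct^\alpha$. The region $t>t_s$ thus contributes $O(s^{-d-5})$ to both integrals, which by \eqref{eq:poly} is $O(s^{-2})$ times \eqref{eq:LM}. For $t\le t_s$, Proposition~\ref{prop:edge} places $\Im v_{-\mu-t}(x)$ between the two quantities $(1\pm Ct_s^{\alpha-1})M(t\pm Ct_s^\alpha)$. Shifting $M$ by $\pm Ct_s^\alpha$ multiplies $\int_\R e^{-st}M(t)dt$ by $\exp(\pm Cst_s^\alpha)$. The total relative error is therefore $O(st_s^\alpha)$, as claimed.
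\end{proof}

The same proof applies after integrating over $x\in D$. In that case Lemma~\ref{lem:green}(c) is replaced by $\int G^{n+1}f\le\|h\|_\infty^n\int Gf$, which follows from symmetry. We obtain
\begin{equation}\label{eq:integrated}
\int_D\N_x^{(s)}(\Ra\subset D)\,dx\sim\frac{c_\alpha}{\Gamma(-\alpha)}s^{\frac1\alpha-\alpha}e^{-\mu s}\int_Dh(y)^{\alpha+1}e^{-su(y)/h(y)}dy .
\end{equation}

\section{Computation of the constants}

Let $D$ be the unit ball. By uniqueness $u$ is radial, and since $\Delta u>0$ it increases strictly with $|y|$. Thus $u(0)=0$ and $u(y)\sim\mu|y|^2/d$ as $y\to0$. If $d=1$ or $x\ne0$, Laplace's method gives
\begin{equation}\label{eq:laplace}
\Lambda(s)\sim G(x,0)\,h(0)^\alpha\Big(\frac{\pi d\,h(0)}{\mu s}\Big)^{d/2}.
\end{equation}
For $x=0$, the singularity of $G$ makes $\Lambda(s)$ of order $(\log s)/s$ when $d=2$, and of order $1/s$ when $d\ge3$. We now evaluate \eqref{eq:laplace} in dimension one.

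\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Let $D=(-1,1)$ and $p=1/(2\alpha)$, so that $\gamma=\frac12-p$.

\textbf{The threshold.} Since $u(0)=u'(0)=0$, we have $\frac14(u')^2=\frac{u^{\alpha+1}}{\alpha+1}+\mu u$. Write $u=\ell y$ with $\ell=((\alpha+1)\mu)^{1/\alpha}$, and let $\omega=\sqrt{\mu/\ell}$. On $[0,1)$ we then have $y'=2\omega\sqrt{y+y^{\alpha+1}}$. As $y$ blows up at $1$,
\[
\omega=\frac12\int_0^\infty\frac{dr}{\sqrt{r+r^{\alpha+1}}}=p\,B\big(p,\tfrac12-p\big).
\]
Hence $\mu=(\alpha+1)^{1/(\alpha-1)}\omega^{2\alpha/(\alpha-1)}=\mu_*$.

\textbf{The Green function.} Let $\mathcal L=-\frac12\frac{d^2}{dx^2}+\alpha u^{\alpha-1}$ and $g=G(\cdot,0)$. The function $g$ is even and bounded, $\mathcal Lg=0$ on $(0,1)$, and $g'(0+)=-1$. The kernel of $\mathcal L$ on $(0,1)$ is spanned by $u'$, which is unbounded at $1$, and $u'(x)\int_x^1(u')^{-2}$, which is bounded there. Changing variables, we find for $0<x<1$ and $y=y(x)$ that
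\[
g(x)=\frac{g(0)}2\sqrt{y+y^{\alpha+1}}\int_y^\infty\frac{dr}{(r+r^{\alpha+1})^{3/2}} .
\]
As $y\to0$ the integral is $2y^{-1/2}-j+o(1)$, where, after an integration by parts,
\[
j=\int_0^\infty r^{-3/2}\big(1-(1+r^\alpha)^{-3/2}\big)dr=3B\big(1-p,\tfrac32+p\big).
\]
Since $\sqrt y\sim\omega x$, the condition $g'(0+)=-1$ and the reflection formula give
\[
g(0)=\frac2{j\omega}=\frac{\alpha^2\sin(\pi/\alpha)}{\pi(\alpha+1)} .
\]

\textbf{The value of $h(0)$.} Let $\varphi=(1-x)u'-\frac2{\alpha-1}u$. From $\mathcal L((1-x)u')=2u^\alpha+2\mu$ and $\mathcal Lu=(\alpha-1)u^\alpha-\mu$ we get $\mathcal L\varphi=\mu/\gamma$. Thus $h-\gamma\varphi/\mu$ lies in the kernel of $\mathcal L$ on $(0,1)$. It is $o(u')$ at $1$, so it is a multiple of $g$. Since $h'(0)=0$ and $\varphi'(0)=2\mu$, it equals $2\gamma g$. As $\varphi(0)=0$, we obtain $h(0)=2\gamma g(0)=h_*$.

Theorem~\ref{thm:asy} and \eqref{eq:laplace} now give
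\[
\N_0^{(s)}(\Ra\subset(-1,1))\sim K\,s^{\frac1\alpha-\alpha-\frac12}e^{-\mu s}.
\]
Taking $s=\epsilon^{-1/\gamma}$ proves the first statement.

\textbf{The width.} Let $A(s)$ be the left-hand side of \eqref{eq:integrated}. By Laplace's method and $h(0)=2\gamma g(0)$, we have $A(s)\sim2\gamma\,\N_0^{(s)}(\Ra\subset(-1,1))$. By \eqref{eq:inv}, $s^{-1-1/\alpha}A(s)$ is the Laplace transform of a positive measure with support $[\mu,\infty)$. So $A$ is smooth and $A'(s)/A(s)\to-\mu$. For $s=\epsilon^{-1/\gamma}$, translation invariance and scaling give
\[
\N_0^{(1)}\big[(2\epsilon-(R-L))_+\big]=\epsilon A(s).
\]
Differentiating this identity in $\epsilon$, we obtain
\[
2\,\N_0^{(1)}(R-L\le2\epsilon)=A(s)-\gamma^{-1}sA'(s)\sim2\mu s\,\N_0^{(s)}(\Ra\subset(-1,1)),
\]
which is the second statement.
\end{proof}

\section{Condensation}

We return to a general bounded domain and prove Theorem~\ref{thm:cond}. We bound from below the probability of being confined and having a suitable hub, and find that the bound matches Theorem~\ref{thm:asy}.

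For $y\in D$, let $S$ be under $\mathbf P_y$ the driftless subordinator with L\'evy measure $e^{\mu t}\N_y(\sigma\in dt,\Ra\subset D)$. Its exponent is $\phi_y(\lambda)=v_{\lambda-\mu}(y)-u(y)$, an unbounded complete Bernstein function. By Lemma~\ref{lem:lin} its mean is $h(y)$. We also define
\[
\Xi(dy,da)=\N_x\Big[\indic{\Ra\subset D}\,e^{\mu\sigma}\indic{\sigma\in da}\int_0^\sigma\indic{Z_t\in dy}\,dt\Big].
\]

Consider a jump of $X$ at time $t$, of size $J$, and put $Y=Z_t$. Remove the part of the snake between time $t$ and the return of $X$ to $X_{t-}$. We apply the compensation formula and the strong Markov property to the sum over all jumps under $\N_x$. What remains of the snake, together with $t$, is distributed according to $\N_x\int_0^\sigma dt$, and $J$ is distributed according to the L\'evy measure. The removed part consists of a Poisson family of snakes of intensity $J\,\N_Y$ (see \cite[Lemma 4.2.4]{DLG02}). Let $\sigma_0$ be the remaining mass and $(\sigma_i)_{i\ge1}$ the masses of the removed snakes. These are the masses of the components of the tree minus the hub.

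Weighting each removed snake by $\indic{\Ra\subset D}e^{\mu\sigma}$ tilts the Poisson intensity and produces a factor $e^{-Ju(Y)}$. So for nonnegative $F$, symmetric in its last argument,
\begin{multline}\label{eq:palm}
\N_x\Big[\indic{\Ra\subset D}e^{\mu\sigma}\sum_{\rm hubs}F\big(Y,J,\sigma_0,(\sigma_i)_{i\ge1}\big)\Big]\\
=\int\Xi(dy,da)\int_0^\infty\frac{e^{-ru(y)}\,dr}{\Gamma(-\alpha)r^{1+\alpha}}\;\mathbf E_y\Big[F\big(y,r,a,(S_t-S_{t-})_{t\le r}\big)\Big].
\end{multline}
On the right-hand side the total mass is $a+S_r$.

For a large integer $n$ and $y\in E$, set
\[
\delta=\frac{n^\beta}5,\qquad r_\pm=\frac{n\pm3\delta}{h(y)},\qquad\Omega=\Big\{\sup_{r\le r_-}|S_r-rh(y)|\le\delta\Big\}.
\]

\begin{lemma}\label{lem:renewal}
The following bounds hold as $n\to\infty$, uniformly in $y\in E$.
\begin{enumerate}[(a)]
\item $\Xi(dy,[0,\delta])\ge(1-o(1))\,G(x,y)\,dy$.
\item $\int_{r_-}^{r_+}\mathbf P_y(S_r\in dt,\,\Omega)\,dr\ge(1-o(1))\,dt/h(y)$ on $[n-\delta,n+1]$.
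\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:spine} with $\lambda=-\mu$, the first marginal of $\Xi$ is $G(x,y)dy$. We compare this with \eqref{eq:spine} for $\lambda=\delta^{-1}-\mu$, for which $0\le v_\lambda^{\alpha-1}-u^{\alpha-1}\le C\delta^{1-\alpha}$. For $f\ge0$ vanishing outside $E$, this and Lemma~\ref{lem:green}(c) give
\[
\int(1-e^{-a/\delta})f(y)\,\Xi(dy,da)\le C\delta^{1-\alpha}G^2f(x)\le C\delta^{1-\alpha}Gf(x),
\]
which implies (a).

(b) Write $h=h(y)$, which is bounded above and below on $E$. The process $m_r=(S_r-rh)/\delta$ is a centred martingale, and Lemma~\ref{lem:lin} gives $\mathbf E_y[e^{-m_{r_+}}]\le\exp(Cn\delta^{-\alpha})$. This tends to $1$ because $\beta>1/\alpha$. Doob's inequality for the nonnegative submartingale $e^{-m_r}-1+m_r$ yields
\begin{equation}\label{eq:doob}
\mathbf P_y\Big(\sup_{r\le r_+}|S_r-rh|>\delta\Big)=o(1).
\end{equation}

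Let $U$ be the potential density of $S$, extended by $0$ to the negative half-line. It is nonincreasing on $(0,\infty)$ with limit $1/h$. On $\Omega$ we have $S_{r_-}\le n-2\delta$. For $t\ge n-\delta$, the Markov property at $r_-$ therefore gives
\[
\int_{r_-}^\infty\mathbf P_y(S_r\in dt,\Omega)\,dr=\mathbf E_y[U(t-S_{r_-});\Omega]\,dt\ge\frac{\mathbf P_y(\Omega)}h\,dt .
\]

It remains to discard $r>r_+$. The L\'evy measure of $S$ is at least $\N_y(\sigma\in dt)$ minus a measure of mass $v_0(y)$, and $v_0$ is bounded on $E$ by \eqref{eq:order}. Hence $|\mathbf E_y[e^{i\theta S_1}]|\le Ce^{-c|\theta|^{1/\alpha}}$, and $S_1$ has a density $p_1\le C$. Also $U(1)\le\int_0^1U\le e/\phi_y(1)\le C$, by Lemma~\ref{lem:lin} and the monotonicity of $\phi_y$. It follows that $p_1*U\le C$. For $t\le n+1$, the density of $\int_{r_+}^\infty\mathbf P_y(S_r\in dt)\,dr$ is thus
\[
\mathbf E_y\big[(p_1*U)(t-S_{r_+-1})\big]\le C\,\mathbf P_y(S_{r_+-1}\le n+1),
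\]
which is $o(1)$ by \eqref{eq:doob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $\mathcal A_s$ be the event that some hub leaves only components of mass at most $s^\beta$ and satisfies $|Jh(Y)-s|\le s^\beta$. At most one point of the tree leaves only components of mass less than $s/2$. Indeed, given two points, remove each in turn and keep the component containing the other; these two components cover the tree. So the hub is unique for large $s$. Set
\[
\Theta_s(y)=\frac{c_\alpha}{\Gamma(-\alpha)}s^{\frac1\alpha-\alpha}e^{-\mu s}G(x,y)h(y)^\alpha e^{-su(y)/h(y)},\qquad E_n=\{u\le n^{-(1+\beta)/2}\}.
\]

In \eqref{eq:palm} we keep only the terms with $y\in E_n$, $a\le\delta$, $r\in[r_-,r_+]$ and $s=a+S_r\in[n,n+1]$, and for which $\Omega$ occurs. The jumps of $S$ up to $r_-$ are then at most $2\delta$. Those in $(r_-,r]$ are at most $4\delta+1$, since $S_{r_-}\ge n-4\delta$. Moreover $|rh(y)-s|\le3\delta+1$. The hub therefore realises $\mathcal A_s$. Since $\delta u\to0$ uniformly on $E_n$, we also have, uniformly,
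\[
r^{-1-\alpha}e^{-ru(y)}=(1+o(1))\,\big(s/h(y)\big)^{-1-\alpha}e^{-su(y)/h(y)} .
\]
Applying Lemma~\ref{lem:renewal} and disintegrating with respect to $\sigma$, we find $\epsilon_n\to0$ such that, for almost every $s\in[n,n+1]$,
\begin{equation}\label{eq:lower}
\N_x^{(s)}(\Ra\subset D,\ \mathcal A_s,\ Y\in dy)\ge(1-\epsilon_n)\,\Theta_s(y)\mathbf 1_{E_n}(y)\,dy .
\end{equation}

This bound extends to every $s\in[n,n+1]$. To see this, take $s_j\to s$ for which it holds, and use the scaling coupling. By Lemma~\ref{lem:cont} we may assume that the indicators of $\{\Ra\subset D\}$ converge almost surely. If $\{\Ra\subset D\}\cap\mathcal A_{s_j}$ occurs for infinitely many $j$, then the hub is the same for all of them, and it realises $\mathcal A_s$ because $h$ is continuous. The reverse Fatou lemma, applied to bounded nonnegative continuous functions of $Y$, gives \eqref{eq:lower} at $s$.

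By \eqref{eq:poly}, the contribution of $D\setminus E_n$ to $\int_D\Theta_s$ is negligible. By Theorem~\ref{thm:asy}, $\int_D\Theta_s\sim\N_x^{(s)}(\Ra\subset D)$. After division by $\N_x^{(s)}(\Ra\subset D)$, the left-hand side of \eqref{eq:lower} has mass at most $1$ and the right-hand side has mass $1-o(1)$. Both assertions of the theorem follow.
\end{proof}

\section*{Table of notation}
\begin{longtable}{p{2.8cm}p{11.5cm}}
$\N_x$, $\N_x^{(s)}$ & excursion measure of the snake, and its version with mass $s$\\
$\sigma$, $\Ra$, $L$, $R$ & lifetime, range, and endpoints of the range when $d=1$\\
$c_\alpha$, $\gamma$ & $\alpha\Gamma(1-1/\alpha)$ and $(\alpha-1)/(2\alpha)$\\
$\tau$, $T$ & exit time of Brownian motion from $D$, and its mean\\
$v_\lambda$ & the function \eqref{eq:v} and its extension to complex $\lambda$\\
$\mu=\mu_D$, $u$ & the threshold of Theorem~\ref{thm:pde}, and $v_{-\mu}$\\
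$G$, $h$ & Green operator of $-\frac12\Delta+\alpha u^{\alpha-1}$ in $D$, and $G1$\\
$E$ & the set $\{u\le1/4\}$\\
$J$, $Y$ & size and spatial position of a hub
\end{longtable}

\begin{thebibliography}{BDFG03}
\bibitem[ACM24a]{ACM} E. Archer, A. Carrance and L. M\'enard. Some properties of stable snakes. arXiv:2403.15275, 2024.
\bibitem[ACM24b]{ACM2} E. Archer, A. Carrance and L. M\'enard. Stable quadrangulations and stable spheres. arXiv:2405.05677, 2024.
\bibitem[AEK19]{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261, 2019.
\bibitem[And88]{Ando} T. Ando. Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$. \emph{Math. Z.} 197, 1988.
\bibitem[BDFG03]{BDG} J. Bouttier, P. Di Francesco and E. Guitter. Random trees between two walls: exact partition function. \emph{J. Phys. A} 36, 2003.
\bibitem[BM06]{BM} M. Bousquet-M\'elou. Limit laws for embedded trees: applications to the integrated superBrownian excursion. \emph{Random Structures Algorithms} 29, 2006.
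\bibitem[Del03]{Del} J.-F. Delmas. Computation of moments for the length of the one dimensional ISE support. \emph{Electron. J. Probab.} 8, 2003.
\bibitem[DLG02]{DLG02} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.
\bibitem[DLG05]{DLG05} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem[DW17]{DW} T. Duquesne and M. Wang. Decomposition of L\'evy trees along their diameter. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.
\bibitem[Dyn91]{Dyn} E. B. Dynkin. A probabilistic approach to one class of nonlinear differential equations. \emph{Probab. Theory Related Fields} 89, 1991.
\bibitem[Isc86]{Isc} I. Iscoe. A weighted occupation time for a class of measure-valued branching processes. \emph{Probab. Theory Related Fields} 71, 1986.
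\bibitem[JS11]{JS} T. Jonsson and S. \"O. Stef\'ansson. Condensation in nongeneric trees. \emph{J. Stat. Phys.} 142, 2011.
\bibitem[Mar20]{Mar} C. Marzouk. Scaling limits of discrete snakes with stable branching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
\bibitem[Spa26]{SBM} \emph{Spatial extremes and high peaks of one-dimensional super-Brownian motion}. arXiv:2612.33884, 2026.
\bibitem[SSV12]{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek. \emph{Bernstein functions: theory and applications}. Second edition, De Gruyter, 2012.
\end{thebibliography}

\end{document}
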